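\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Prin}{\operatorname{Prin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pf}{\noindent Proof: }
\title{On derived equivalence, L-equivalence and isogeny of genus one curves}
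\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We take up a question of Shinder and Zhang about the genus one curves $\mathbf{Pic}^a(C)$, for $a$ prime to the degree $d$ of $C$. These curves dominate one another and have equivalent derived categories, and the question is when they are L-equivalent. We prove that they always are if $d=7$. Whenever the modular curve $X_1(d)$ has positive genus, we construct a curve $C$ for which no two of them are L-equivalent, apart from the evident isomorphisms. The obstruction is a cuspidal divisor class. Consequently, in prime degree $p$, derived equivalence implies L-equivalence if and only if $p\leq 7$.
\end{abstract}
\maketitle

\noindent Notation: All fields have characteristic zero. We write $K_0(\Var_k)$ for the Grothendieck ring of varieties over $k$ and $\LL$ for the class of $\mathbb{A}^1$. A genus one curve $C$ is smooth, projective and geometrically connected, and it has \textbf{degree $d$} if it carries a line bundle of degree $d$. We put $J_a=J_a(C)=\mathbf{Pic}^a(C)$ and $H_d=(\Z/d)^\times/\pm1$. Projective spaces parametrize lines.

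\section{Introduction}

\subsection{The derived equivalence versus L-equivalence problem}
Borisov discovered that $\LL$ is a zero divisor, using a pair of Calabi-Yau threefolds with equivalent derived categories \cite{Borisov}. Kuznetsov and Shinder then called two smooth projective varieties \textbf{L-equivalent} if $\LL^n([X]-[Y])=0$ for some $n$, and proposed that this relation should be closely tied to derived equivalence \cite{KS}. Many derived equivalent pairs are now known to be L-equivalent. Some are known not to be: there are examples among abelian varieties of dimension at least two \cite{Efimov}, \cite{IMOU} and among hyperk\"ahler manifolds \cite{Meinsma}.

For curves, only genus one is of interest, and there derived equivalence is completely understood.

\begin{thm}[\cite{AKW}]\label{akw}
Let $C/k$ be a genus one curve of degree $d$. The smooth projective varieties derived equivalent to $C$ are the curves $J_a(C)$ with $a$ prime to $d$.
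\end{thm}

Shinder and Zhang accordingly asked the following \cite[Question 1.2]{SZ}.

\begin{ques}
For $a$ prime to $d$, when is $C$ L-equivalent to $J_a(C)$?
\end{ques}

The curve $J_a$ depends only on the class of $a$ in $H_d$, so there is nothing to decide for $d\leq4$ or $d=6$. They settled the first remaining case.

\begin{thm}[\cite{SZ}]\label{sz}
If $C$ has degree $5$, then $\LL^4([C]-[J_2(C)])=0$.
\end{thm}

Their proof uses the description of an elliptic quintic as a linear section of $\Gr(2,5)$. To our knowledge no degree $d\geq7$ has been decided, in either direction.

\subsection{Isogeny of genus one curves}
The curves in Question 1 had already appeared in Clark's work on elementary equivalence \cite{Clark}. He calls two varieties \textbf{isogenous} if each dominates the other. If $\xi$ is the class of $C$ in the Weil-Ch\^atelet group of its Jacobian, then $J_a$ has class $a\xi$. Hence $J_b(J_a)\cong J_{ab}$, and for $a$ prime to $d$ there are finite maps between $C$ and $J_a$ in both directions. In the absence of complex multiplication these are all the curves isogenous to $C$ with the same Jacobian \cite[\S7.1]{Clark}. The index is an isogeny invariant \cite[\S6.2]{Clark}, so each such $J_a$ again has degree $d$.

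We take this supply of isogenous pairs from that paper. Like Clark, we test a coarse equivalence relation by an obstruction that lives on divisor classes. Clark's own obstruction, the Brauer kernel, is constant on an isogeny class, and he points out the difficulty of telling the $J_a$ apart \cite[\S7.2]{Clark}. The invariants of \cite{Efimov} and \cite{IMOU} do not help either, since they come from Hodge structures and abelian varieties, and the $J_a$ all have the same Jacobian. We therefore need a new invariant.

\subsection{The cuspidal class}\label{cusp}
Let $d\geq5$, let $F$ be the function field of the complex curve $X_1(d)$, and let $(E,P)$ be the universal elliptic curve over $F$ with its point of order $d$. For each $\theta\in H_d$ there is exactly one cusp $c_\theta$ at which $E$ degenerates to a nodal cubic and $P$ to $e^{\pm2\pi i\theta/d}\in\mathbb{G}_m$ \cite{DR}.

Put $k=F(t)$. Let $C_d/k$ be the twist of $E$ by the cyclic extension $k(t^{1/d})/k$, where the generator $e^{2\pi i/d}$ of the Galois group acts on $E$ as translation by $P$. The orbit of the origin descends to a divisor on $C_d$, so $C_d$ has degree $d$. The curve $J_a(C_d)$ is the same twist with $aP$ in place of $P$.

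Specializing at $t=0$ turns $J_a(C_d)$ into the curve $E$ together with translation by $aP$. This automorphism has no fixed points and acts trivially on cohomology. On the modular surface, however, it fixes the node above $c_\theta$, with tangent weights $\pm a\theta$. We will show that these fixed point data, taken modulo linear equivalence on $X_1(d)$, extend to an additive invariant which is unchanged by multiplication by $\LL$.

\subsection{Statement of results}

\begin{thm}\label{seven}
Let $C$ be a genus one curve of degree $7$ over any field. Then $\LL^3([C]-[J_a(C)])=0$ for every $a$ prime to $7$.
\end{thm}

\begin{thm}\label{main}
Let $d\geq5$, and let $(m_a)_{a\in H_d}$ be integers with sum zero. If $\sum m_a[J_a(C_d)]$ lies in the ideal $(\LL-1)$ of $K_0(\Var_k)$, then the divisor $\sum m_ac_{1/a}$ is principal on $X_1(d)$.
\end{thm}

\begin{cor}\label{class}
a) If $d=11$ or $d\geq13$, the curves $J_a(C_d)$, $a\in H_d$, are derived equivalent and no two of them are L-equivalent.\\
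b) For $d\notin\{8,9,10,12\}$, and in particular for prime $d$, the following are equivalent:\\
i) Over every field, derived equivalent genus one curves of degree $d$ are L-equivalent.\\
ii) $X_1(d)$ has genus zero.\\
iii) $d\leq7$.
\end{cor}

\noindent Proof of the corollary: The genus of $X_1(d)$ is positive exactly when $d=11$ or $d\geq13$. A class killed by a power of $\LL$ lies in $(\LL-1)$, and distinct points on a curve of positive genus are not linearly equivalent. So part a) follows from Theorems \ref{akw} and \ref{main}. For part b), add Theorems \ref{sz} and \ref{seven}. \qed

\begin{cor}
Over an algebraically closed field, let $X$ be a relatively minimal elliptic surface with no multiple fibres and with a multisection of degree $7$, for instance an elliptic K3 surface of index $7$. Then $\LL^3([X]-[X'])=0$, where $X'$ is the relative Jacobian of any degree prime to $7$.
\end{cor}

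\noindent Proof of the corollary: We argue as in \cite[\S3]{SZ}. The relation of Theorem \ref{seven} for the generic fibres spreads out over a dense open subset of the base. Near each remaining point $X$ has a section \'etale locally, so $X$ and $X'$ have isomorphic fibres there. \qed

\medskip\noindent Remarks:

\noindent$\bullet$ We leave the degrees $8$, $9$, $10$ and $12$ undecided. Our obstruction vanishes for them, and we expect L-equivalence to hold. The curves $C_d$ descend to fields of transcendence degree two over $\Q$, but we do not know a counterexample over a number field.

\noindent$\bullet$ Under the hypothesis of Corollary \ref{class}a), $[C_d]-[J_a(C_d)]$ is for $a\neq\pm1$ a nonzero element in the kernel of the homomorphism of \cite{BLL} from $K_0(\Var_k)/(\LL-1)$ to the Grothendieck ring of pretriangulated categories.

\noindent$\bullet$ The parametrization of pairs in Section 2 is that of Thaddeus \cite{Thaddeus}, and the quadratic form used there is an entry of the Feigin-Odesskii Poisson bracket \cite{Polishchuk}. The argument was suggested by the numerics of a Sarkisov link between a quintic del Pezzo threefold and a quadric, of the kind tabulated in \cite{CM}. Nothing from that classification is used.

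\noindent$\bullet$ The fixed point formula in Section 3 is modelled on the second order term of the equivariant $\chi_y$-genus \cite{AS}, \cite{LW}. Three-term relations of the same shape govern the equivariant birational invariants of \cite{KPT}, and an analytic relative is the BCOV invariant, whose behaviour under blowing up is studied in \cite{FZ}. What is new here is the integral refinement, which retains torsion divisor classes.

\section{Curves of degree seven}

In this section $C/k$ is a genus one curve with a line bundle $L$ of degree $7$. We fix a nonzero differential, so that $H^1(\mathcal{F}^\vee)=H^0(\mathcal{F})^\vee$ for every vector bundle $\mathcal{F}$. Points, divisors and sections are geometric ones. In characteristic zero, a bijection of constructible sets which is given on strata by $k$-morphisms yields an equality in $K_0(\Var_k)$. All the bijections below are of this kind.

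\subsection{Background on rank two bundles}
By a \textbf{pair} we mean $(D,[e])$, where $D\geq0$ is a divisor of degree at most $3$ and
\[0\neq e\in\Ext^1(L(-D),\OO(D))=H^0(L(-2D))^\vee.\]
The pairs form a disjoint union of projective bundles over the symmetric powers of $C$. Call a pair stable or unstable according as the extension $\mathcal{F}_e$ of $L(-D)$ by $\OO(D)$ is stable or not.

\begin{lemma}\label{pairs}
a) The unstable pairs correspond bijectively to the data $(A,[t])$, where $A$ is an effective divisor of degree $1$, $2$ or $3$ and $0\neq t\in H^0(L(-A)|_A)$. Here $D\leq A$ is the zero scheme of $t$, and
\[e=t^{-1}\in H^0(L^{-1}(A+D)|_{A-D})\subset H^1(L^{-1}(2D)).\]
b) There is a stable rank two bundle $V$ on $C$, defined over $k$, with determinant $L$. The stable pairs correspond bijectively to the points $[s]\in\PP H^0(V)$. Here $D$ is the zero divisor of $s$, and $e$ is the class of $0\to\OO(D)\to V\to L(-D)\to0$.
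\end{lemma}

\pf An unstable $\mathcal{F}_e$ has a unique line subbundle of degree at least $4$. This subbundle maps nontrivially to $L(-D)$, so it is $L(-A)$ for a unique $A\geq D$ of degree at most $3$. We have $A\neq D$ because $e\neq0$. Now $L(-A)$ lifts to $\mathcal{F}_e$ exactly when $e$ lies in $H^0(L^{-1}(A+D)|_{A-D})$. The lift is saturated exactly when $e$ generates this $\OO_{A-D}$-module. The inverses of such generators are the generators of $L(-A-D)|_{A-D}$, that is, the sections of $L(-A)|_A$ with zero scheme $D$. This proves a).

In particular the unstable pairs with $D=0$ form a subset of dimension at most $5$ in $\PP^6$, so a general extension over $k$ is stable. A stable rank two bundle of determinant $L$ is unique up to isomorphism over $\overline{k}$ \cite{Atiyah}, and its endomorphisms are scalars. By stability its sections have at most three zeros. This gives b). \qed

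\medskip
Put $U=H^0(V)$ and $U_D=H^0(V(-D))$. For $\deg D\leq3$ we have $H^1(V(-D))=0$ and $\dim U_D=7-2\deg D$. Each pair defines an alternating form $e(x\wedge y)$ on $U_D$, which we also call $e$.

Fix independent $k$-rational elements $w_1,w_2\in U^\vee=H^1(V^\vee)$. Let $W\subset U$ be their common kernel, and put $W_D=W\cap U_D$. If $w_1$ and $w_2$ vanish on the radical of $e$, we write $e^{-1}(w_1,w_2)$ for the value on them of the inverse form.

\begin{lemma}\label{radical}
a) For the unstable pair $(A,[t])$, the radical of $e$ is $U_A$. If $U_A\subset W$, then $w_1,w_2$ may be viewed as sections of $V^\vee(A)|_A$, and $e^{-1}(w_1,w_2)=\pm\Res(t\cdot w_1\wedge w_2)$, where $\Res$ is the sum of the residues along $A$.\\
b) For the stable pair $[s]$, the radical of $e$ is spanned by $s$. There is a quadratic form $q$ on $W$, defined over $k$, such that $e^{-1}(w_1,w_2)=\pm q(s)$ for all nonzero $s\in W$.
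\end{lemma}

\pf a) We have $U_D/U_A=H^0(V(-D)|_{A-D})$, and on this space the form is $\Res(t^{-1}x\wedge y)$. It is nondegenerate because $t^{-1}$ is a generator. The residue pairing identifies the dual space with $H^0(V^\vee(A)|_{A-D})$, and there the inverse form is $\pm\Res(t\cdot w\wedge w')$.

b) Tensoring the extension with $V^\vee$, and using $V^\vee\otimes L\cong V$, gives
\[0\to V^\vee(D)\stackrel{\alpha_s}{\longrightarrow}\End V\stackrel{\beta_s}{\longrightarrow}V(-D)\to0.\]
The connecting map $U_D\to H^1(V^\vee(D))=U_D^\vee$ is $x\mapsto\pm e(x\wedge\cdot)$. Its kernel is the image of the scalars, which is spanned by $s$.

The maps $\alpha_s:V^\vee\to\End V$ and $\beta_s:\End V\to V$ are linear in $s$. Represent $w_1$ by a \v{C}ech cocycle $\tilde w_1$. For $s\in W$, the class of $\alpha_s\tilde w_1$ in the one-dimensional space $H^1(\End V)$ is $w_1(s)=0$. Hence $\alpha_s\tilde w_1=\partial h_s$ for a $0$-cochain $h_s$, which we choose to depend linearly on $s\in W$. Then $x_s=\beta_sh_s$ is a global section of $V$, quadratic in $s$. It lies in $U_D$, and by construction the connecting map sends it to $w_1|_{U_D}$. So we may take $q(s)=w_2(x_s)$. \qed

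\subsection{The choice of $W$}

\begin{lemma}\label{general}
We can choose $w_1,w_2$ so that the following hold.\\
i) If $s,s'\in W$ are independent, then $s\wedge s'\neq0$.\\
ii) $\dim W_D=3$ whenever $\deg D=1$, and $\dim W_D\leq2$ whenever $\deg D=2$.\\
iii) If $\deg A=3$ and $U_A\subset W$, then $w_1\wedge w_2\neq0$ in $H^0(L^{-1}(2A)|_A)$.
\end{lemma}

\pf Since $k$ is infinite, it suffices to count conditions on $(w_1,w_2)$.

A plane in $U$ on which the wedge product vanishes lies in $H^0(M)$ for a line subbundle $M\subset V$ of degree $2$ or $3$. As $\dim\Hom(M,V)=7-2\deg M$, these planes form a family of dimension $3$ in either case. It takes four conditions for $W$ to contain a given plane. This gives i).

For a given $D$, the failure of ii) imposes four conditions if $\deg D=1$ and six if $\deg D=2$.

For a given $A$, the inclusion $U_A\subset W$ imposes two conditions. The vanishing of $w_1\wedge w_2$ then consists of three linearly independent quadratic equations, one of which is irreducible, so it imposes at least two more. Since $A$ moves in a family of dimension $3$, we get iii). \qed

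\medskip
Fix such a choice, and define
\begin{align*}
Y&=\{[e]\in\PP(H^0(L)^\vee): e|_W\text{ has rank at most }2\}, & Q&=\{q=0\}\subset\PP(W),\\
Z&=\{D:\deg D=2,\ \dim W_D=2\}, & T&=\{A:\deg A=3,\ U_A\subset W\}.
\end{align*}

\begin{lemma}\label{YT}
a) $\LL^2[Y]=\LL^2[\PP^3]$.\\
b) The map $T\to J_3$, $A\mapsto\OO(A)$, is bijective. The map $A\mapsto U_A$ gives an injective morphism $J_3\to Q$, under which $\OO(1)$ pulls back to a line bundle of degree $7$.
\end{lemma}

\pf a) Let $N$ be the kernel of $\bigwedge^2W\to H^0(L)$. By i), $\PP(N)$ misses the sixfold $\Gr(2,W)\subset\PP^9$. Hence $\dim N=3$ and the map is surjective. Thus $Y$ is the section of $\Gr(2,W^\vee)$ by the net of hyperplanes $\PP(N)$, none of which is defined by a decomposable element. Compute the class of the universal hyperplane section through its two projections, using \cite[Lemma 2.2 and Proposition 2.3]{SZ}:
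\[[\Gr(2,5)][\PP^1]+\LL^2[Y]=[\PP^2](1+\LL+2\LL^2+2\LL^3+\LL^4+\LL^5).\]
Since $[\Gr(2,5)]=1+\LL+2\LL^2+2\LL^3+2\LL^4+\LL^5+\LL^6$, the claim follows.

b) Each $M\in J_3$ embeds in $V$, uniquely up to a scalar. The lines $U_A$ with $A\in|M|$ are the lines in the three-dimensional space $H^0(M)\subset U$. By i), exactly one of them lies in $W$, and it determines $M$. It lies on $Q$ by Lemma \ref{radical}b), since the form $e$ on $U_A$ is zero.

To find the degree we may work over $\overline{k}$. Let $p:C\times J_3\to J_3$ be the projection, and let $\mathcal{M}$ be a Poincar\'e bundle, normalized so that $p_*(\mathcal{M}^{-1}\otimes V)$ is trivial. Let $m$ be the degree of $\mathcal{M}$ on $\{x\}\times J_3$. Grothendieck-Riemann-Roch gives
\[\deg p_*\mathcal{M}=3m-1,\qquad 0=\deg p_*(\mathcal{M}^{-1}\otimes V)=2(3m-1)-7m.\]
So $m=-2$ and $\deg p_*\mathcal{M}=-7$. The pullback of $\OO(-1)$ is the kernel of the surjection $(w_1,w_2):p_*\mathcal{M}\to\OO^2$, so it has degree $-7$ as well. \qed

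\subsection{The proof of Theorem \ref{seven}}
Let $\mathcal{S}$ be the set of pairs for which the bordered alternating form
\[\begin{pmatrix}e&w\\-w^{t}&0\end{pmatrix},\qquad w=(w_1,w_2),\]
on $U_D\oplus\overline{k}^2$ has corank at least $3$. We compute $[\mathcal{S}]$ in two ways.

\medskip\noindent Step 1: The corank of the bordered form is the corank of $e|_{W_D}$ plus the dimension of the space of linear relations between $w_1$ and $w_2$ on $U_D$. We sort the pairs by $\deg D$ and use Lemma \ref{general}.

\noindent$\bullet$ For $D=0$ the condition defines $Y$.

\noindent$\bullet$ For $\deg D=1$ the condition is $e|_{W_D}=0$. Every element of $\bigwedge^2W_D$ is decomposable, so by i) this imposes three independent linear conditions on $[e]\in\PP^4$.

\noindent$\bullet$ For $\deg D=2$ the condition is that $D\in Z$ and $e|_{W_D}=0$. By i) the latter is one linear condition on $[e]\in\PP^2$.

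\noindent$\bullet$ For $\deg D=3$ there is only one $[e]$, and the condition is $D\in T$.

\noindent The families of linear spaces that occur are projectivizations of vector bundles, so
\[[\mathcal{S}]=[Y]+[\PP^1][C]+[\PP^1][Z]+[T].\]

\noindent Step 2: Let $R$ be the radical of $e$ on $U_D$. Splitting off a complement to $R$ replaces the bordered form by a form on $R\oplus\overline{k}^2$ with the same corank. This form vanishes on $R\times R$ and pairs $R$ with $\overline{k}^2$ through $w|_R$. If $w|_R=0$, its only remaining entry is $\pm e^{-1}(w_1,w_2)$. So the pair lies in $\mathcal{S}$ in exactly the following cases:

\noindent$\bullet$ $\dim R=5$;

\noindent$\bullet$ $\dim R=3$, and $w_1,w_2$ are dependent on $R$;

\noindent$\bullet$ $\dim R=1$, $R\subset W$ and $e^{-1}(w_1,w_2)=0$.

\noindent Now apply Lemmas \ref{pairs} and \ref{radical}. The stable pairs in $\mathcal{S}$ form $Q$. The unstable ones with $\deg A=1$ form $C$. Those with $\deg A=2$ are the $(A,[t])$ with $A\in Z$. Those with $\deg A=3$ are the $(A,[t])$ with $A\in T$ and $\Res(t\cdot w_1\wedge w_2)=0$, which by iii) is one linear condition on $[t]\in\PP^2$. Therefore
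\[[\mathcal{S}]=[Q]+[C]+[\PP^1][Z]+[\PP^1][T].\]
Comparing the two counts, and using $[T]=[J_3]$, we get
\begin{equation}\label{link}
[Y]+\LL[C]=[Q]+\LL[J_3].
\end{equation}

\noindent Step 3: We claim that $[Q]=[\PP^3]$. By (\ref{link}) and Lemma \ref{YT}a), $Q$ has Euler characteristic $4$. A form of even rank on $W$ would give $5$, so $q$ has rank $1$, $3$ or $5$. In rank $1$ the claim is clear. In the other two cases we use Springer's theorem: a quadric with a zero-cycle of odd degree has a rational point.

In rank $3$, $Q$ is a cone with vertex a line over a conic $Q_0$, and $[Q]=[\PP^1]+\LL^2[Q_0]$. The injective image of $J_3$ does not lie in the vertex, so $J_3$ maps to $Q_0$. Since $J_3$ has a divisor of degree $7$, we get $Q_0\cong\PP^1$.

In rank $5$, a hyperplane section of $J_3$ shows that $Q$ has a rational point, hence a dense set of them. Choose such a point off the image of $J_3$, whose tangent hyperplane does not contain that image. The tangent hyperplane section is a cone over a conic $Q_0$, and $[Q]=1+\LL[Q_0]+\LL^3$. This cone meets $J_3$ in a divisor of degree $7$ away from the vertex, so again $Q_0\cong\PP^1$. The claim follows.

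\medskip\noindent Step 4: Multiplying (\ref{link}) by $\LL^2$ now gives $\LL^3([C]-[J_3])=0$. The curve $J_3$ also has degree $7$, and $J_3(J_3)\cong J_9\cong J_2$. So $\LL^3([J_3]-[J_2])=0$ as well. \qed

\section{Cyclic group actions over a curve}

Fix $d\geq2$, and let $G\subset\C^\times$ be the group generated by $g=e^{2\pi i/d}$. We identify the characters of $G$ with $\Z/d$ and call them weights. Let $B$ be a smooth projective connected complex curve. A \textbf{$G$-variety} will be a complex variety with a morphism $f:X\to B$ and an action of $G$ over $B$, such that each orbit lies in an affine open set. Let $K_B^G$ be the Grothendieck group of $G$-varieties, with the scissor relations only.

By a theorem of Bittner \cite[Corollary 3.5]{Bittner}, $K^G_B$ is generated by the $G$-varieties which are smooth and projective over $\C$, subject to $[\emptyset]=0$ and
\[[X']-[Z']=[X]-[Z],\]
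where $X'$ is the blow-up of $X$ along a smooth $G$-stable closed subvariety $Z$ and $Z'$ is the exceptional divisor. For a function $\Phi$ on these generators, and a $G$-vector bundle $W$ of rank $r$ on $X$, we write
\[\Phi^{\rm bl}=\Phi(X')-\Phi(Z')-\Phi(X)+\Phi(Z),\qquad\Phi^{\rm pr}=\Phi(\PP W)-r\Phi(X).\]
Our goal is a function $I$ with $I^{\rm bl}=I^{\rm pr}=0$.

\subsection{Preliminaries on weights and Chern classes}
Put $\kappa(\theta)=\cot(\pi\theta/d)$ for $\theta\neq0$, and $\kappa(0)=0$. Let $\epsilon(\theta,\eta)$ be $1$ if $\theta$ and $\eta$ generate $\Z/d$, and $0$ otherwise. Define
\[\{\theta,\eta\}=\epsilon(\theta,\eta)\kappa(\theta)\kappa(\eta),\qquad\lambda(\theta)=\epsilon(\theta,0)(\kappa(\theta)^2+1).\]
The symbol $\{\theta,\eta\}$ is symmetric, and odd in each variable. The function $\lambda$ is even, vanishes on nonunits, and equals $\sin^{-2}(\pi\theta/d)$ on units. For three weights, put $\lambda(\eta_1,\eta_2,\eta_3)=\lambda(\xi-\eta)$ if they are $\eta,\eta,\xi$ in some order, and $\lambda(\eta_1,\eta_2,\eta_3)=0$ if they are distinct.

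\begin{lemma}\label{cot}
a) For any three weights, with $\{i,j,l\}=\{1,2,3\}$,
\[\sum_{i=1}^3\{\eta_j-\eta_i,\eta_l-\eta_i\}-\lambda(\eta_1,\eta_2,\eta_3)=-\epsilon(\eta_2-\eta_1,\eta_3-\eta_1).\]
b) The numbers $\lambda(\theta)$, $\theta\in H_d$, are linearly independent over $\Q$.
\end{lemma}

\pf a) The three pairs of differences generate the same subgroup, and we may assume it is $\Z/d$. For distinct weights, use $\cot x\cot y+\cot y\cot z+\cot z\cot x=1$ for $x+y+z=0$. For weights $\eta,\eta,\xi$ the left side is $\kappa(\xi-\eta)^2-\lambda(\xi-\eta)=-1$.

b) We may assume $d\geq3$. By Galois conjugation, a rational relation gives a vector in the kernel of the matrix $(\lambda(\theta\eta^{-1}))_{\theta,\eta\in H_d}$. Since $\lambda(\theta)=(d/\pi)^2\sum_{n\equiv\theta\ (d)}n^{-2}$, the eigenvalues of this matrix are the numbers $(d/\pi)^2L(2,\chi)$, for $\chi$ a character of $H_d$. These are nonzero by the Euler product. \qed

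\medskip
Let $\Lambda\subset\R$ be the group generated by the $\lambda(\theta)$, and put
\[\mathcal{P}=(\R\otimes_\Z\Div B)/(\Lambda\otimes_\Z\Prin B),\]
where $\Prin B$ is the group of principal divisors. Since $\Div B$ is free, $\Lambda\otimes\Pic B$ is a subgroup of $\mathcal{P}$. Thus in $\mathcal{P}$ we may multiply a \emph{divisor} by any real number, but a \emph{divisor class} only by an element of $\Lambda$. Keeping this distinction is what preserves torsion.

Let $f:Y\to B$ be a morphism with $Y$ smooth and projective, not necessarily dominant, and let $Y_{\rm gen}$ be a general fibre. Put
\[\delta(Y)=\sum_{b\in B}(\chi(Y_b)-\chi(Y_{\rm gen}))\,b\in\Div B,\qquad c(Y/B)=c(T_Y)f^*c(T_B)^{-1}\cap[Y].\]
For a line bundle $L$ on $Y$, let $\beta(Y,L)\in\Pic B$ be the zero-dimensional part of $f_*(c_1(L)\cap c(Y/B))$. For a vector bundle $W$ we write $\beta(Y,W)=\beta(Y,\det W)$.

\begin{lemma}\label{chern}
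a) Let $\pi:Y'=\PP W\to Y$, with $W$ of rank $r$. Then $\delta(Y')=r\delta(Y)$, $\beta(Y',\pi^*L)=r\beta(Y,L)$, and
\[\beta(Y',\OO(1))=\tbinom r2\delta(Y)-\beta(Y,W).\]
b) Let $\pi:Y'\to Y$ be the blow-up along a smooth $S$ with normal bundle $W$ of rank $r$, and let $S'$ be the exceptional divisor. Then $\delta(Y')=\delta(Y)+(r-1)\delta(S)$, $\beta(Y',\pi^*L)=\beta(Y,L)+(r-1)\beta(S,L)$, and
\[\beta(Y',\OO(S'))=\big(r-\tbinom r2\big)\delta(S)+\beta(S,W).\]
The formulas for $\delta$ are equalities of divisors.
\end{lemma}

\pf The formulas for $\delta$ follow by computing Euler characteristics of fibres. MacPherson's Chern class, with values in Chow groups, commutes with proper pushforward \cite[Example 19.1.7]{Fulton}. Applied to $f$, this gives $f_*c(Y/B)=\chi(Y_{\rm gen})[B]+\delta(Y)$ in the Chow group of $B$. Applied to $\pi$, it gives the formulas for $\pi^*L$.

In a), let $h=c_1(\OO(1))$. The relative tangent bundle has rank $r-1$ and total Chern class $c(W\otimes\OO(1))$. Since $\pi_*h^{r-1}=1$ and $\pi_*h^r=-c_1(W)$, we get $\pi_*(h\,c(T_\pi))=\binom r2-c_1(W)$. This proves the last formula in a).

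In b), adjunction gives $c_1(\OO(S'))\cap c(Y'/B)=(1-h)\cap c(S'/B)$. Now apply a) to $S'=\PP W$. \qed

\subsection{The fixed point term}
Suppose $G$ acts trivially on the connected variety $Y$, and $M=\bigoplus M_\theta$ is a $G$-vector bundle on $Y$ with weights $\theta_1,\ldots,\theta_n$, listed with multiplicity. Put
\[\langle Y,M\rangle=\sum_{i<j}\{\theta_i,\theta_j\}\,\delta(Y)-\sum_\theta\lambda(\theta)\beta(Y,M_\theta)\in\mathcal{P}.\]
The part of weight zero contributes nothing. If $M'$ is a second bundle, or an extension takes the place of the direct sum, then
\begin{equation}\label{sum}
\langle Y,M\oplus M'\rangle=\langle Y,M\rangle+\langle Y,M'\rangle+\{M,M'\}\,\delta(Y),
\end{equation}
where $\{M,M'\}=\sum_{i,j}\{\theta_i,\theta'_j\}$. For a smooth projective $G$-variety $X$, define
\[A(X)=\sum_{Y}\langle Y,T_X\rangle,\]
the sum being over the connected components $Y$ of $X^G$.

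\begin{prop}\label{A}
a) For a component $Y$ of $X^G$, let $\eta_1,\ldots,\eta_r$ be the weights of $W|_Y$. Then
\[A^{\rm pr}=-\sum_Y\sum_{i<j<l}\epsilon(\eta_j-\eta_i,\eta_l-\eta_i)\,\delta(Y).\]
b) For a component $S$ of $Z^G$, let $\eta_1,\ldots,\eta_r$ be the weights along $S$ of the normal bundle $\NN$ of $Z$. Then
\[A^{\rm bl}=\sum_S\sum_{i<j}\epsilon(\eta_i,\eta_j)\,\delta(S).\]
\end{prop}

\pf In both parts $r_\eta$ denotes the multiplicity of $\eta$ among the $\eta_i$.

a) The fixed components above $Y$ are the $\PP(W_\eta)$. Along $\PP(W_\eta)$, the tangent bundle of $\PP W$ agrees, outside weight zero, with $T_X\oplus\bigoplus_\xi W_\xi(1)$, where $W_\xi(1)$ has weight $\xi-\eta$. By (\ref{sum}) and Lemma \ref{chern}a), these components contribute $r\langle Y,T_X\rangle$ plus
\begin{align*}
&\sum_{i,j}\{T_X,\eta_j-\eta_i\}\,\delta(Y)+\sum_i\sum_{j<l}\{\eta_j-\eta_i,\eta_l-\eta_i\}\,\delta(Y)\\
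&\quad-\sum_{\eta,\xi}\lambda(\xi-\eta)\Big(r_\eta\beta(Y,W_\xi)-r_\xi\beta(Y,W_\eta)+r_\xi\tbinom{r_\eta}2\delta(Y)\Big).
\end{align*}
The first sum vanishes because the symbol is odd. The terms in $\beta$ cancel because $\lambda$ is even. What remains is $\delta(Y)$ times the sum, over all triples of indices, of the left side of Lemma \ref{cot}a).

b) Put $S_\eta=\PP(\NN_\eta|_S)$ and $\ell=\sum_\eta r_\eta\lambda(\eta)$. The fixed locus of $Z'$ is the union of all the $S_\eta$. The fixed locus of $X'$ is the union of the $S_\eta$ with $\eta\neq0$ and of the strict transforms $Y'$ of the components $Y$ of $X^G$. Each $Y'$ is the blow-up of $Y$ along the components $S\subset Y$, with exceptional divisors $S_0$. It is empty if $Y=S$, in which case $r_0=0$.

Let $\pi:X'\to X$ be the blow-up. The cokernel of $T_{X'}\to\pi^*T_X$ is the bundle $\pi^*\NN/\OO(-1)$ on $Z'$ \cite[Lemma 15.4]{Fulton}. Hence on $Y'$, for $\theta\neq0$,
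\[\det(T_{X'})_\theta=\pi^*\det(T_X)_\theta\otimes\OO\Big(-\sum_{S\subset Y}r_\theta S_0\Big).\]
By Lemma \ref{chern}b), the contribution of $S$ to $\langle Y',T_{X'}\rangle-\langle Y,T_X\rangle$ is therefore
\[(r_0-1)\langle S,T_X\rangle+\ell\Big(\big(r_0-\tbinom{r_0}2\big)\delta(S)+\beta(S,\NN_0)\Big).\]
By Lemma \ref{chern}a),
\[\langle S_0,T_{Z'}\rangle=r_0\langle S,T_X\rangle-\ell\Big(\tbinom{r_0}2\delta(S)-\beta(S,\NN_0)\Big).\]
Subtract the second expression from the first and add $\langle S,T_Z\rangle$. By (\ref{sum}), the result is
\begin{equation}\label{first}
r_0\ell\,\delta(S)-\langle S,\NN\rangle-\{T_Z,\NN\}\,\delta(S).
\end{equation}

Along $S_\eta$ with $\eta\neq0$, the normal bundle of $Z'$ is $\OO(-1)$, of weight $\eta$. So
\begin{align*}
\langle S_\eta,T_{X'}\rangle-\langle S_\eta,T_{Z'}\rangle={}&r_\eta\Big(\{T_Z,\eta\}+\sum_j\{\eta,\eta_j-\eta\}\Big)\delta(S)\\
&+\lambda(\eta)\Big(\tbinom{r_\eta}2\delta(S)-\beta(S,\NN_\eta)\Big).
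\end{align*}
Sum this over $\eta\neq0$ and add (\ref{first}). The terms in $\beta$ cancel, as do those involving $T_Z$. The coefficient of $\delta(S)$ that remains is
\[\sum_{i<j}\Big(\{\eta_i,\eta_j-\eta_i\}+\{\eta_j,\eta_i-\eta_j\}-\{\eta_i,\eta_j\}+\lambda(0,\eta_i,\eta_j)\Big).\]
By Lemma \ref{cot}a) for the weights $0,\eta_i,\eta_j$, each summand equals $\epsilon(\eta_i,\eta_j)$. \qed

\subsection{The Hodge term}
The errors in Proposition \ref{A} are integer multiples of actual divisors. We cancel them by a correction which is local on $B$.

\begin{lemma}\label{hodge}
For each $b\in B$ there is a homomorphism $s_b:K_B^G\to\R[u^{\pm1/2}]$ with the following properties.\\
a) For each $X$, we have $s_b(X)=0$ for all but finitely many $b$. Moreover $s_b(X)$ depends on the action only through the action of $g$ on the cohomology sheaves of $f_!\Q_X$.\\
b) $s_b(\PP W)=(1+u+\cdots+u^{r-1})s_b(X)$.\\
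c) If $X$ is smooth and projective of pure dimension $n$, then $\sum_bs_b(X)(1)\,b=\delta(X^G)$ and $s_b(X)'(1)=\frac n2s_b(X)(1)$.
\end{lemma}

\pf We use mixed Hodge modules \cite{Saito}. For a graded mixed Hodge structure $H$ with an action of $G$, put
\[h(H)=\sum_{j,p}(-1)^j\operatorname{Re}\operatorname{tr}(g\mid\Gr_F^pH^j)\,u^p.\]
Let $i^*$ and $i^!$ denote the stalk and costalk of $f_!\Q_X$ at $b$. Let $\psi_1$ and $\psi_{\neq1}$ denote the unipotent and non-unipotent parts of its nearby cycles, normalized so that for a smooth projective family they add up to the limit cohomology of the fibres. Define
\[s_b(X)=h(i^*)-h(\psi_1)-u^{1/2}h(\psi_{\neq1}).\]
This is additive, by the long exact sequences of cohomology with compact support. Part a) is clear, and part b) is the projective bundle formula.

For c), the value at $u=1$ is $\chi(X_b^G)-\chi(X^G_{\rm gen})$, by the Lefschetz formula for an automorphism of finite order. Duality gives $h(i^!)(u)=u^nh(i^*)(u^{-1})$. It also shows that $h(\psi_1)$ and $h(\psi_{\neq1})$ each satisfy $h(u)=u^{n-1}h(u^{-1})$. The cone of $i^!\to i^*$ is, up to a shift, the cone of the monodromy logarithm $\psi_1\to\psi_1(-1)$, so $h(i^*)-h(i^!)=(1-u)h(\psi_1)$. Together these give $s_b(X)(u)=u^ns_b(X)(u^{-1})$. Now differentiate at $u=1$. \qed

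\medskip
Put $\sigma(X)=\sum_bs_b(X)''(1)\,b\in\R\otimes\Div B$. This is additive on $K_B^G$. For $X$ smooth and projective of pure dimension $n$, put
\[\nu(X)=\tbinom n2\delta(X^G),\qquad\Gamma(X)=\nu(X)-2\sigma(X),\]
and extend $\nu$ and $\Gamma$ to disjoint unions by additivity.

\begin{lemma}\label{Gamma}
If $Z$ has pure codimension $r$, then $\Gamma^{\rm bl}=\binom r2\delta(Z^G)$. If $W$ has rank $r$, then $\Gamma^{\rm pr}=-\binom r3\delta(X^G)$.
\end{lemma}

\pf We may assume that $X$ has pure dimension $n$. We have $\sigma^{\rm bl}=0$. Also $\delta(X'^G)=\delta(X^G)+(r-1)\delta(Z^G)$ and $\delta(Z'^G)=r\delta(Z^G)$, so
\[\nu^{\rm bl}=\Big((r-1)\tbinom n2-r\tbinom{n-1}2+\tbinom{n-r}2\Big)\delta(Z^G)=\tbinom r2\delta(Z^G).\]
For a projective bundle,
\[\nu^{\rm pr}=r\Big(\tbinom{n+r-1}2-\tbinom n2\Big)\delta(X^G)=\Big(r(r-1)n+3\tbinom r3\Big)\delta(X^G).\]
Lemma \ref{hodge}b) and c) give $2\sigma^{\rm pr}=\big(r(r-1)n+4\binom r3\big)\delta(X^G)$. Subtracting gives the result. \qed

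\subsection{The invariant}
Let $\mu$ be the M\"obius function. For a smooth projective $G$-variety $X$, define
\[I(X)=A(X)-\sum_{N\subset G}\mu(|N|)\,\Gamma(X^N)\in\mathcal{P},\]
where $N$ runs over all subgroups of $G$.

\begin{thm}\label{inv}
The function $I$ extends to a homomorphism $I:K_B^G\to\mathcal{P}$. For every $G$-variety $X$ and every finite-dimensional representation $W$ of $G$, we have $I(X\times W)=I(X)$.
\end{thm}

\pf Fix $N$, and put $\Gamma_N(X)=\Gamma(X^N)$. We keep the notation of Proposition \ref{A}.

The variety $X'^N$ is the disjoint union of the blow-up of $X^N$ along $Z^N$ and of some components lying in $Z'$. The variety $Z'^N$ is the disjoint union of the exceptional divisor of that blow-up and of the same components. Along $S$, the codimension of $Z^N$ in $X^N$ is the number of $\eta_i$ that are trivial on $N$. So Lemma \ref{Gamma} gives
\[\Gamma_N^{\rm bl}=\sum_S\#\{i<j:\eta_i,\eta_j\text{ are trivial on }N\}\,\delta(S).\]
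Likewise $(\PP W)^N$ is the disjoint union of the projective bundles of the $N$-isotypic parts of $W|_{X^N}$, so
\[\Gamma_N^{\rm pr}=-\sum_Y\#\{i<j<l:\eta_j-\eta_i,\ \eta_l-\eta_i\text{ are trivial on }N\}\,\delta(Y).\]
For two weights $\theta$ and $\eta$, the sum of $\mu(|N|)$ over the subgroups on which both are trivial equals $\epsilon(\theta,\eta)$. Comparing with Proposition \ref{A}, we find $I^{\rm bl}=I^{\rm pr}=0$.

By Bittner's theorem $I$ extends to $K_B^G$. The last assertion is additive in $X$, so we may take $X$ smooth and projective. It then follows from $I^{\rm pr}=0$, since $[X\times W]=[X\times\PP(W\oplus\C)]-[X\times\PP W]$. \qed

\section{Curves of higher degree}

We return to the notation of \S\ref{cusp}, with $d\geq5$, and take $B=X_1(d)$. Write $E_a$ for the curve $E/F$ on which $g$ acts as translation by $aP$.

\subsection{Preliminaries on the modular surface}
Let $\EE\to B$ be the minimal regular model of $E$, and let $\EE_a$ be this surface with the action extending that on $E_a$. The fibres at the cusps are N\'eron polygons, and $P$ specializes to a point of exact order $d$ in the smooth locus which generates the group of components \cite{DR}. So $G$ acts freely away from the nodes, and it fixes no node of a polygon with more than one side. The fixed points of $G$ on $\EE_a$ are thus the nodes above the cusps $c_\theta$. At the node above $c_\theta$ the tangent weights are $a\theta$ and $-a\theta$.

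\begin{lemma}\label{value}
Let $B^0\subset B$ be a dense open set containing no cusp. There is an element $\tau\in\mathcal{P}$, independent of $a$, such that
\[I(\EE_a|_{B^0})=\tau-\sum_{\theta\in H_d}\lambda(a\theta)\,c_\theta.\]
\end{lemma}

\pf The homomorphism $I_0(X)=I(X)-2\sum_N\mu(|N|)\sigma(X^N)$ is given on smooth projective varieties by $A(X)-\sum_N\mu(|N|)\nu(X^N)$. This expression vanishes in dimension at most one, provided $X$ lies over finitely many points of $B$. Indeed there are then no pairs of weights, $\beta$ vanishes on a point, and a fixed curve has only the weight zero. Hence $I_0$ vanishes on every fibre of $\EE_a$.

For $N\neq1$ the set $\EE_a^N$ is finite, so $\nu(\EE_a^N)=0$. Therefore
\[I_0(\EE_a|_{B^0})=A(\EE_a)-\nu(\EE_a)=\sum_{\theta\in H_d}\big(\{a\theta,-a\theta\}-1\big)c_\theta=-\sum_{\theta\in H_d}\lambda(a\theta)\,c_\theta.\]
The action over $B^0$ is free, so $I-I_0$ takes the value $\tau=2\sigma(\EE_a|_{B^0})$. Translations act trivially on the cohomology of the fibres, so by Lemma \ref{hodge}a) this does not depend on $a$. \qed

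\subsection{The proof of Theorem \ref{main}}
We use the motivic volume, in the following form \cite[Theorem 3.1.1]{NS}. Let $K^{\hat\mu}(\Var_F)$ be the Grothendieck ring of $F$-varieties with a good action of $\hat\mu=\varprojlim\mu_n$. Its relations are the scissor relations and $[X\times W]=[X\times\mathbb{A}^{\dim W}]$ for linear representations $W$. There is a ring homomorphism
\[\Vol:K_0(\Var_{F((t))})\to K^{\hat\mu}(\Var_F)\]
sending $\LL$ to $\LL$. Suppose a smooth proper variety has a regular proper model over $F[[t]]$ whose special fibre is $d$ times a smooth divisor. Then its volume is the special fibre of the normalized base change to $F[[t^{1/d}]]$, with the natural action of $\mu_d$.

\medskip\noindent Step 1: The curve $J_a(C_d)$ has the model $(E_a\times\operatorname{Spec}F[[t^{1/d}]])/G$. The action is free, so this model is regular, with special fibre $d\cdot(E_a/G)$. Its normalized base change is $E\times\operatorname{Spec}F[[t^{1/d}]]$. Since $E_a\cong E_{-a}$, we obtain $\Vol(J_a(C_d))=[E_a]$.

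\medskip\noindent Step 2: Let $\overline{K}$ be the Grothendieck group of $F$-varieties with a good $G$-action, modulo the scissor relations and the relations $[X\times W]=[X]$ for all representations $W$ of $G$. Passing to the fixed locus of $\ker(\hat\mu\to\mu_d)$ respects scissor relations and products, and it takes representations to representations. It therefore defines a homomorphism $K^{\hat\mu}(\Var_F)\to\overline{K}$. This homomorphism kills all multiples of $\LL-1$ and sends $[E_a]$ to $[E_a]$.

Suppose now that $\sum m_a[J_a(C_d)]\in(\LL-1)$. Extending scalars to $F((t))$ and using Step 1, we find that $\sum m_a[E_a]=0$ in $\overline{K}$.

\medskip\noindent Step 3: This equality involves finitely many varieties, equivariant isomorphisms and closed immersions over $F$. They spread out over a dense open set $B^0\subset B$, which we may take to contain no cusp. So in $K_B^G$ the class $\sum m_a[\EE_a|_{B^0}]$ is an integer combination of classes $[X\times W]-[X]$. By Theorem \ref{inv}, it is killed by $I$.

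\medskip\noindent Step 4: Since $\sum m_a=0$, Lemma \ref{value} now gives
\[0=\sum_a m_a\sum_\theta\lambda(a\theta)\,c_\theta=\sum_{\eta\in H_d}\lambda(\eta)\sum_am_ac_{\eta/a}\]
in the subgroup $\Lambda\otimes\Pic B$ of $\mathcal{P}$. By Lemma \ref{cot}b), the $\lambda(\eta)$ form a basis of $\Lambda$. So each divisor $\sum_am_ac_{\eta/a}$ is principal, and $\eta=1$ gives the theorem. \qed

\end{document}
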